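\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bi}{\mathbf i}
\newcommand{\bze}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

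\begin{document}

\title[Localization for degenerate monotone potentials]
{Uniform localization for quasiperiodic operators on $\ell^2(\Z^d)$ with degenerate monotone potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniform localization at small hopping for quasiperiodic operators on $\ell^2(\Z^d)$ whose sampling function is strictly increasing and grows at a definite rate on one arbitrarily short interval. Every strictly increasing $C^1$ function is of this kind. For almost every frequency, the rate $\exp(-t^{-\sigma})$ is sufficient if and only if $\sigma<1/d$. We also treat arbitrary strictly increasing functions, outside a set of energies of measure $O(\ep^\infty)$, and functions with flat pieces that do not percolate.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statements of the results}
A function $f\colon\R\to[-\infty,+\infty)$ will be called \emph{monotone} if it is $1$-periodic, non-decreasing on $[0,1)$, and finite on $(0,1)$. It is \emph{strictly increasing} if it is so on $[0,1)$. We study the operators $H(x)=\ep\Delta+V_x$ on $\ell^2(\Z^d)$, where $\ep>0$,
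$$
(\Delta\psi)(\bn)=\sum_{|\bm-\bn|=1}\psi(\bm),\qquad V_x(\bn)=f(x+\bn\cdot\omega),\qquad |\bn|=|n_1|+\ldots+|n_d|.
$$
Kachkovskiy, Parnovski and Shterenberg \cite[Theorem 1.1]{KPS} constructed, for small $\ep$, a basis of uniformly localized eigenvectors of $H(x)$. They assume that, for some $\alpha\ge1$ and $\rho,\mu>0$,
\begin{equation}\label{eq_kps}
f(y)-f(x)\ge(y-x)^\alpha\ \ \text{for all}\ \ 0\le x<y<1,\qquad \|\bn\cdot\omega\|\ge e^{-\rho|\bn|^{1/(1+\mu)}}\ \ \text{for}\ \ \bn\ne\bze,
\end{equation}
where $\|t\|=\dist(t,\Z)$. Our aim is to find out how much of the first assumption is needed.

A \emph{modulus} is a continuous increasing function $\phi\colon(0,1]\to(0,1]$ with $\phi(t)\le t$. Put
$$
S_\phi(f):=\{z\in[0,1)\colon f(z+s)\ge f(z)+\phi(s)\ \text{ for all }\ 0<s<1-z\}.
$$
For example, if $f(y)-f(x)\ge c(y-x)^\alpha$ for $x<y$ in an interval $J\subset[0,1)$, then $S_\phi(f)$ contains the left half of $J$ for some modulus $\phi(t)=c't^\alpha$. We denote by $\Omega_{\phi,B}$ the set of $\omega\in[0,1)^d$ such that $\bn\cdot\omega\notin\Z$ for $\bn\ne\bze$, and
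\begin{equation}\label{eq_freq}
\sum_{\bn\in\Gamma\setminus\{\bze\}}\log\frac1{\phi(\|\bn\cdot\omega\|)}\le B|\Gamma|\quad\text{for every finite connected $\Gamma\subset\Z^d$ containing $\bze$}.
\end{equation}
For power moduli, \eqref{eq_freq} holds with some $B$ under the Brjuno condition (Lemma \ref{lem_brjuno}):
\begin{equation}\label{eq_brjuno}
\sum_{k\ge0}2^{-k}\log\frac1{\theta(2^k)}<\infty,\qquad \theta(r):=\min_{0<|\bn|\le r}\|\bn\cdot\omega\|.
\end{equation}

\begin{thm}\label{th_main}
Let $0<\delta<1$ and $\omega\in\Omega_{\phi,B}$. Suppose that $f$ is strictly increasing and that $S_\phi(f)$ contains an interval. Then there is $\ep_0>0$ such that, for $0<\ep<\ep_0$, there are $1$-periodic measurable functions $E\colon\R\to[-\infty,+\infty)$ and $\psi\colon\R\to\ell^2(\Z^d)$ with the following properties.
\begin{itemize}
\item[(loc1)] For every $x$, we have $H(x)\psi(x)=E(x)\psi(x)$, $\|\psi(x)\|=1$, and
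$$
|\psi(x;\bze)-1|<\ep^{1-\delta},\qquad |\psi(x;\bn)|\le\ep^{(1-\delta)|\bn|}.
$$
\item[(loc2)] For every $x$, the vectors $\psi(x+\bn\cdot\omega;\,\cdot-\bn)$, $\bn\in\Z^d$, form an orthonormal eigenbasis of $H(x)$. Their eigenvalues $E(x+\bn\cdot\omega)$ are simple.
\item[(loc3)] $E$ is strictly increasing. On each compact subinterval of $(0,1)$ there is $c>0$, depending on $\ep$, such that $E(y)-E(x)\ge c\,\phi(y-x)$ for $x<y$.
\end{itemize}
If $S_\phi(f)=[0,1)$, then $\ep_0$ depends only on $d,\phi,B,\delta$, and $S_\phi(E)=[0,1)$.
\end{thm}

The case $\phi(t)=t^\alpha$, $S_\phi(f)=[0,1)$ contains \cite[Theorem 1.1]{KPS}. It also shows that $E$ inherits the first inequality in \eqref{eq_kps}, which was obtained there only for $\alpha=1$. In the $C^1$ class, we get a characterization.

\begin{cor}\label{cor_iff}
Let $\omega$ satisfy \eqref{eq_brjuno}. Let $f$ be monotone, and suppose that either $f\in C^1(0,1)$, or $f(y)-f(x)\ge c(y-x)^\alpha$ for $x<y$ in some interval, with $c>0$. The following are equivalent:
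\begin{enumerate}
\item $f$ is strictly increasing;
\item for every $\delta\in(0,1)$, {\rm(loc1)} and {\rm(loc2)} hold for all sufficiently small $\ep$.
\end{enumerate}
\end{cor}

One would like to have Theorem \ref{th_main} for all strictly increasing $f$. This is false, even for Lipschitz functions, and we can locate the critical modulus.

\begin{thm}\label{th_sharp}
The following holds for almost every $\omega\in[0,1)^d$.
\begin{enumerate}
\item Let $0<\sigma<1/d$ and $c>0$. Suppose that $f$ is strictly increasing and
\begin{equation}\label{eq_sigma}
f(y)-f(x)\ge c\exp\big(-(y-x)^{-\sigma}\big)
\end{equation}
for $x<y$ in some interval. Then the conclusion of Theorem \ref{th_main} holds.
\item There is a function $f$, Lipschitz on $[0,1)$, with $f'>0$ almost everywhere, which satisfies \eqref{eq_sigma} with $\sigma=1/d$ on all of $[0,1)$ and has the following property. For no $\ep>0$ and no $x$ does $H(x)$ have an orthonormal eigenbasis $\{\psi_j\}$ such that $|\psi_j(\bn)|\le Ce^{-c_0|\bn-\bp_j|}$, with $C,c_0>0$ independent of $j$.
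\end{enumerate}
\end{thm}

Without any quantitative assumption, localization survives at most energies. Let $\{e_\bn\}$ be the standard basis, and let $\nu(A)=\int_0^1\langle\one_A(H(x))e_\bze,e_\bze\rangle\,dx$ be the density of states measure.

\begin{thm}\label{th_all}
Let $f$ be strictly increasing, $0<\delta<1$, and $\omega\in\Omega_{\phi,B}$ with $\phi(t)=t$. For small $\ep$, there are open sets $\cE_\ep\subset\R$ such that:
\begin{enumerate}
\item $|\cE_\ep|=O(\ep^k)$ as $\ep\to0$, for every $k$.
\item For every $x$, the spectrum of $H(x)$ outside $\cE_\ep$ is pure point. Each corresponding normalized eigenvector satisfies $|\psi(\bn)|\le\ep^{(1-\delta)|\bn-\bp|}$ for some $\bp$.
\item If $f'>0$ on a set of positive measure, then $\nu(\cE_\ep)\to0$ as $\ep\to0$.
\end{enumerate}
\end{thm}

Our last result allows flat pieces. We identify $\T=\R/\Z$ with $[0,1)$. A set $Z\subset\T$ \emph{percolates with step $r$} if, for some $x$, there is an infinite sequence of distinct sites $\bn_j$ with $|\bn_{j+1}-\bn_j|\le r$ and $x+\bn_j\cdot\omega\in Z$.

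\begin{thm}\label{th_flat}
Let $f$ be monotone and $\omega\in\Omega_{\phi,B}$.
\begin{enumerate}
\item Suppose that $\T\setminus S_\phi(f)$ lies in a closed set $Z\subset\T$ that does not percolate with step $2$. Then there are $c,C,\ep_0>0$ such that $H(x)$ has pure point spectrum for all $x$ and $0<\ep<\ep_0$. Every eigenvector $\psi$ has a site $\bp$ with $|\psi(\bp)|=\|\psi\|_\infty$ and
$$
|\psi(\bn)|\le\ep^{c|\bn-\bp|}|\psi(\bp)|\quad\text{for}\quad|\bn-\bp|\ge C.
$$
\item If $f$ is constant on an interval that percolates with step $1$, then the conclusion of {\rm(1)} is false.
\end{enumerate}
\end{thm}

For $f\in C^1[0,1]$ and $\omega$ satisfying \eqref{eq_brjuno}, part (1) applies as soon as $\{f'=0\}$ does not percolate with step $2$; see the beginning of Section \ref{sec_flat}.

\begin{rem}\label{rem_infinite}
If $f(0)=-\infty$, at most one site $\bn$ has $V_x(\bn)=-\infty$. As in \cite{KPS}, we then regard $e_\bn$ as an eigenvector with eigenvalue $-\infty$. All other vectors are required to vanish at $\bn$, and the equation at $\bn$ is omitted. Eigenvalues of finite matrices are understood as limits when the corresponding entry tends to $-\infty$.
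\end{rem}

\subsection{Overview}
On $\Z^d$, small hopping localization was obtained in \cite{BLS} for meromorphic monotone potentials and in \cite{KPS1} for a more general unbounded class. Potentials with jumps, such as $f(x)=\{x\}$, were treated independently in \cite{KPS} and by Cao, Shi and Zhang \cite{CSZ}; power-law hopping is considered in \cite{CSW}. The papers \cite{KPS,CSZ,CSW} all need a power lower bound for the increments of $f$ on the whole period. Certain Maryland-type functions with flat pieces are covered in \cite{KPS1,KKPS}, under conditions on the sizes and positions of these pieces.

For $d=1$, there are non-perturbative results \cite{JK1,K,JK2,Cao}. The closest in spirit to ours is that of Jitomirskaya, Levi and Stoiber \cite{JLS}, who treat all bounded non-constant monotone $C^1$ functions in the regime where the Lyapunov exponent exceeds the arithmetic exponent of the frequency. Their proof uses one-dimensional tools.

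The main points of our proofs are as follows.
\begin{itemize}
\item The eigenvalues in a box $\Lambda$ split into $|\Lambda|$ monotone branches \cite{JK1,K,JK2}. The translates of one localized approximate eigenvector use up more than half of these branches. Two such vectors at the same energy therefore force a small value of $\|\bk\cdot\omega\|$ (Lemma \ref{lem_double}). Playing two families of translates against a count of zeros goes back to Jitomirskaya \cite{J}.
\item We need the branches to grow quantitatively, although $f$ may not. As in \cite{JLS}, the growth comes from the Hellmann--Feynman formula and the weight of an eigenvector on the sites where $f$ does grow. We bound this weight from below by a fixed power of $\ep$.
\item There is no iterative diagonalization. From any site we follow a route along which $|\psi|$ increases. The route is delayed only near local maxima of $|\psi|$. Wide maxima give approximate eigenvectors, so Lemma \ref{lem_double} and \eqref{eq_freq} bound the total delay.
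\item Theorem \ref{th_sharp}(2) uses near repetitions of the potential, in the spirit of Gordon's argument. Positivity of the ground state takes the place of transfer matrices.
\end{itemize}
Two questions remain open. Theorem \ref{th_sharp}(2) rules out uniform localization, but we do not know whether the spectrum inside $\cE_\ep$ is pure point when $f'>0$ almost everywhere. Also, Theorem \ref{th_flat} says nothing about flat pieces that percolate with step $2$ but not with step $1$.

\subsection{Structure of the paper}
Section \ref{sec_branches} deals with finite volume eigenvalues. Section \ref{sec_decay} contains the main technical result, Theorem \ref{th_decay}. In Section \ref{sec_strict} we deduce Theorem \ref{th_main}, Corollary \ref{cor_iff}, Theorem \ref{th_sharp}(1) and Theorem \ref{th_all}. Theorem \ref{th_flat} is proved in Section \ref{sec_flat}, and Theorem \ref{th_sharp}(2) in Section \ref{sec_example}.

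\section{Finite volume eigenvalues and double resonances}\label{sec_branches}
\subsection{Preliminaries}
We call $z_\bn(x):=\{x+\bn\cdot\omega\}$ the \emph{phase} of the site $\bn$. Put
$$
\cS_x:=\{\bn\colon z_\bn(x)\in S_\phi(f)\},\qquad Q(\bp,r):=\{\bn\colon|\bn-\bp|\le r\},\qquad w(\bk):=\log\frac1{\phi(\|\bk\cdot\omega\|)}\ge0.
$$
We write $\|u\|_X=\|\one_Xu\|$, $\langle E\rangle=(1+E^2)^{1/2}$ and $\bi=(1,0,\ldots,0)$. The restriction of an operator $A$ to $\ell^2(X)$ is $A_X$, and the eigenvalues of a matrix are $\lambda_1\le\lambda_2\le\ldots$. Except in Section \ref{sec_example}, we assume that $2d\ep\le1$.

We will use Schnol's theorem \cite{Ber}: for almost every $E$ with respect to the spectral measure of $H(x)$, the equation $H(x)\psi=E\psi$ has a non-zero polynomially bounded solution. Thus the spectrum is pure point in any Borel set of energies for which all such solutions lie in $\ell^2$.

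The next lemma is the classical Siegel--Brjuno count.

\begin{lem}\label{lem_brjuno}
Let $w_k:=-\log\phi(\theta(2^k)/2)$. If $B:=4\sum_{k\ge0}2^{-k}w_k<\infty$, then $\omega\in\Omega_{\phi,B}$.
\end{lem}
\begin{proof}
The sites of $\Gamma$ with $\|\bn\cdot\omega\|<\theta(2^k)/2$ include $\bze$ and are more than $2^k$ apart. If there are at least two of them, the disjoint balls of radius $2^{k-1}$ around them each contain at least $2^{k-1}$ points of $\Gamma$. So at most $2^{1-k}|\Gamma|$ of them are non-zero. Sorting $\Gamma\setminus\{\bze\}$ by the size of $\|\bn\cdot\omega\|$, we bound the sum in \eqref{eq_freq} by $|\Gamma|(w_0+\sum_{k\ge0}2^{1-k}w_{k+1})\le B|\Gamma|$.
\end{proof}

\subsection{Monotone branches}
For a finite set $\Lambda$ and $\bn\in\Lambda$, let $j_\bn(x):=\#\{\bm\in\Lambda\colon z_\bm(x)\le z_\bn(x)\}$. The following is a version of \cite[Proposition 4.1]{KPS}. Its proof by interlacing is due to Cao \cite[Section 3.1]{Cao}.

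\begin{lem}\label{lem_interlace}
Let $A(x)=A_0+\diag\big(f_\bm(z_\bm(x))\big)_{\bm\in\Lambda}$, where $A_0$ is Hermitian and all $f_\bm$ are monotone. Let $0<s<1-z_\bn(x)$, and let $P\subset\Lambda$ consist of sites with $z_\bm(x)\in S_\phi(f_\bm)$. Then
$$
\lambda_{j_\bn(x+s)}(A(x+s))\ge\lambda_{j_\bn(x)}\big(A(x)+\phi(s)\one_P\big).
$$
\end{lem}
\begin{proof}
Let $W=\{\bm\in\Lambda\colon z_\bm(x)+s\ge1\}$. The phases of these sites are above that of $\bn$ at $x$ and below it at $x+s$. The other phases keep their order. Hence $j_\bn(x+s)=j+|W|$, where $j=j_\bn(x)$. On $\ell^2(\Lambda\setminus W)$ we have $A(x+s)\ge A':=A(x)+\phi(s)\one_P$. By Cauchy interlacing,
$$
\lambda_{j+|W|}(A(x+s))\ge\lambda_j(A(x+s)_{\Lambda\setminus W})\ge\lambda_j(A'_{\Lambda\setminus W})\ge\lambda_j(A').
$$
An infinite entry is handled by replacing it with $-T$ and letting $T\to+\infty$.
\end{proof}

For an integer $L\ge1$, let $\Lambda_L=[-5dL,5dL]^d\cap\Z^d$, and let $\partial\Lambda_L$ consist of its sites that have a neighbor outside. We add a growing term on the boundary:
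$$
H^L(x):=H(x)_{\Lambda_L}+\diag\big(z_\bm(x)\one_{\partial\Lambda_L}(\bm)\big),\qquad \Pi(x):=\one_{(\cS_x\cap\Lambda_L)\cup\partial\Lambda_L}.
$$
Define $\mu_\bn=\mu_\bn^L$ on $[0,1)$ by $\mu_\bn(z_\bn(x)):=\lambda_{j_\bn(x)}(H^L(x))$. The eigenvalues of $H^L(x)$, with multiplicity, are then $\mu_\bn(z_\bn(x))$, $\bn\in\Lambda_L$. Since $\phi(s)\le s$, Lemma \ref{lem_interlace} gives
\begin{equation}\label{eq_branch}
\mu_\bn(z_\bn(x)+s)\ge\lambda_{j_\bn(x)}\big(H^L(x)+\phi(s)\Pi(x)\big)\ge\mu_\bn(z_\bn(x)),\qquad 0<s<1-z_\bn(x).
\end{equation}
In particular, each $\mu_\bn$ is non-decreasing.

The operators $H(x)$ and $H^L(x)\oplus H(x)_{\Z^d\setminus\Lambda_L}$ differ by a perturbation of rank $o(|\Lambda_L|)$. The resolvent identity and the density of the span of the resolvent functions in $C_0(\R)$ give the usual formula
\begin{equation}\label{eq_dos}
\int h\,d\nu=\lim_{L\to\infty}\frac1{|\Lambda_L|}\int_0^1\tr h(H^L(x))\,dx,\qquad h\in C_0(\R).
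\end{equation}

\begin{defn}
An energy $E$ is \emph{$M$-observable}, $M\ge1$, if for all $x$ and all finitely supported $u$,
$$
\|u\|\le M\big(\|(H(x)-E)u\|+\|u\|_{\cS_x}\big).
$$
It is \emph{$(L,\eta)$-regular} if $\phi(z'-z)\le\sqrt\eta$ whenever $\bn\in\Lambda_L$, $0\le z<z'<1$, and both $\mu^L_\bn(z)$ and $\mu^L_\bn(z')$ lie in $[E-2\eta,E+2\eta]$.
\end{defn}

\begin{lem}\label{lem_speed}
Let $E$ be $M$-observable and $\eta\le1/(2M)$. If $z<z'$ and $\mu_\bn(z),\mu_\bn(z')\in[E-\eta,E+\eta]$, then $\phi(z'-z)\le128M^2\eta$. As a consequence, $E$ is $(L,\eta)$-regular for every $L$ whenever $256M^2\sqrt\eta\le1$.
\end{lem}
\begin{proof}
Choose $x$ with $z_\bn(x)=z$, and put $\Pi=\Pi(x)$ and $\lambda(t)=\lambda_{j_\bn(x)}(H^L(x)+t\Pi)$. By \eqref{eq_branch}, $|\lambda(t)-E|\le\eta$ for $0\le t\le\phi(z'-z)$. Let $u$ be a corresponding normalized eigenvector, extended by zero. The term $t\Pi u$, the added boundary term, and the hopping out of $\Lambda_L$ each have norm at most $\|\Pi u\|$. Therefore
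\begin{equation}\label{eq_residual}
\|(H(x)-E)u\|+\|u\|_{\cS_x}\le|\lambda(t)-E|+4\|\Pi u\|.
\end{equation}
Observability gives $\|\Pi u\|\ge1/(8M)$. The function $\lambda(t)$ is continuous and piecewise analytic. By the Hellmann--Feynman formula, $\lambda'(t)\ge1/(64M^2)$ except at finitely many points. Integrating, we get $\phi(z'-z)/(64M^2)\le2\eta$. For the last claim, apply this with $2\eta$ in place of $\eta$.
\end{proof}

\subsection{Double resonances}
For fixed $x$ and $E$, an \emph{$\eta$-quasimode} is a finitely supported $u\ne0$ with $\|(H(x)-E)u\|\le\eta\|u\|$.

\begin{lem}\label{lem_double}
Let $E$ be $(L,\eta)$-regular. Suppose that $u$ and $u'$ are $\eta$-quasimodes of $H(x)$ with disjoint supports, contained in $Q(\bp,L)$ and $Q(\bp',L)$ respectively. Then there is $\bk\ne\bze$ such that
$$
\phi(\|\bk\cdot\omega\|)\le\sqrt\eta,\qquad\min\{|\bk|,\,|\bk-(\bp'-\bp)|\}\le10d^2L.
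$$
\end{lem}
\begin{proof}
Let $\Lambda'=[-(5d-2)L,(5d-2)L]^d\cap\Z^d$. Then $|\Lambda'|\ge(1-\frac2{5d})^d|\Lambda_L|>|\Lambda_L|/2$.

For $\bm\in\bp-\Lambda'$, the vector $u(\cdot+\bm)$ is an $\eta$-quasimode of $H(x+\bm\cdot\omega)$ supported in $\Lambda_L\setminus\partial\Lambda_L$. On such vectors, $H$ and $H^L$ agree. So $H^L(x+\bm\cdot\omega)$ has an eigenvalue in $I=[E-2\eta,E+2\eta]$. The same is true for $\bm\in\bp'-\Lambda'$. If $\bm$ belongs to both sets, the two translates are orthogonal and span a plane of $\sqrt2\eta$-quasimodes. In that case there are at least two eigenvalues in $I$.

We have found at least $2|\Lambda'|>|\Lambda_L|$ pairs $(\bm,\bn)$ with $\bm\in(\bp-\Lambda')\cup(\bp'-\Lambda')$, $\bn\in\Lambda_L$ and $\mu_\bn(z_{\bn+\bm}(x))\in I$. Two of them have the form $(\bm,\bn)$, $(\bm',\bn)$ with $\bm\ne\bm'$. Since $\|(\bm-\bm')\cdot\omega\|\le|z_{\bn+\bm}(x)-z_{\bn+\bm'}(x)|$, regularity shows that one of $\bk=\pm(\bm-\bm')$ is as required.
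\end{proof}

\section{Decay of generalized eigenfunctions}\label{sec_decay}
\subsection{The statement}
Fix integers $N,D\ge1$ and a number $0<\kappa\le1/100$. Put $a:=1/(32N)$, and take integers
\begin{equation}\label{eq_parameters}
r_0\ge50ND,\qquad R\ge2Nr_0/\kappa.
\end{equation}

\begin{thm}\label{th_decay}
Let $f$ be monotone, $\omega\in\Omega_{\phi,B}$, and $\gamma\ge\gamma_0(d,B,N,\kappa)$. Let $\psi\ne0$ be a polynomially bounded solution of $H(x)\psi=E\psi$. Suppose that there is a set $\cB\subset\Z^d$ such that:
\begin{itemize}
\item[(dec1)] Every ball of radius $R$ contains at most $N$ points of $\cB$.
\item[(dec2)] For every $\bn\notin\cB$, there is $\bn'$ with $0<|\bn'-\bn|\le D$ and $|\psi(\bn')|\ge e^{\gamma|\bn'-\bn|}|\psi(\bn)|$.
\item[(dec3)] $E$ is $(L,e^{-a\gamma L})$-regular for every $L\ge r_0$.
\end{itemize}
Then $|\psi|$ attains its maximum at a site $\bp$, and
\begin{equation}\label{eq_decay}
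|\psi(\bn)|\le\exp\big(-\gamma\big((1-3\kappa)|\bn-\bp|-Nr_0\big)\big)|\psi(\bp)|.
\end{equation}
If $N=D=1$, then also $|\psi(\bn)|\le e^{-(1-4\kappa)\gamma|\bn-\bp|}|\psi(\bp)|$ for all $\bn$.
\end{thm}

\begin{rem}\label{rem_dec3}
We take $\gamma_0\ge\log256$. By Lemma \ref{lem_speed}, (dec3) then holds if $E$ is $e^{K'\gamma}$-observable and $r_0\ge(4K'+2)/a$.
\end{rem}

\subsection{Routes}
Order the sites where $\psi\ne0$ by the size of $|\psi|$, breaking ties lexicographically, and denote this total order by $\prec$. Let $r(\bp)\in[1,\infty]$ be the distance from $\bp$ to the set $\{\bn\colon\bn\succ\bp\}$. Then
\begin{equation}\label{eq_separation}
|\bp-\bp'|\ge\min\{r(\bp),r(\bp')\}\quad\text{for}\quad\bp\ne\bp'.
\end{equation}
A \emph{route} is a sequence $\bn_0\prec\bn_1\prec\ldots$, with $\psi(\bn_0)\ne0$, constructed as follows.
\begin{itemize}
\item If $\bn_i\notin\cB$, then $\bn_{i+1}$ is a site given by (dec2). This is a \emph{regular step}.
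\item If $\bn_i\in\cB$ and $r(\bn_i)<\infty$, then $\bn_{i+1}\succ\bn_i$ is a site at distance $r(\bn_i)$ from $\bn_i$. This is a \emph{singular step}.
\item If $r(\bn_i)=\infty$, the route stops.
\end{itemize}
Consider a piece $\bn_0,\ldots,\bn_k$ of a route. Let $\ell=\sum_{i<k}|\bn_{i+1}-\bn_i|$ be its length, and $\ell_s$ the total length of its singular steps. Then
\begin{equation}\label{eq_gain}
|\psi(\bn_k)|\ge e^{\gamma(\ell-\ell_s)}|\psi(\bn_0)|.
\end{equation}
For integers $r\ge r_0$, we will prove the following by induction.
\begin{itemize}
\item[(qm$_r$)] If $r(\bp)\ge r$, then there is an $e^{-a\gamma r}$-quasimode supported in $Q(\bp,r/3)$.
\end{itemize}

\begin{lem}\label{lem_route}
Let $\bn_0,\ldots,\bn_k$, $k\ge1$, be a piece of a route. Let $\bp\notin\{\bn_0,\ldots,\bn_{k-1}\}$ be a site with $\psi(\bp)\ne0$. Suppose that the length $r$ of every singular step satisfies $r\le r(\bp)$, and that {\rm(qm$_r$)} holds for each such $r\ge r_0$. Then
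$$
\ell_s\le Nr_0+\kappa\big(2\ell+|\bp-\bn_0|\big).
$$
\end{lem}
\begin{proof}
The sites of the piece are distinct and are covered by $1+\lfloor\ell/R\rfloor$ balls of radius $R$. By (dec1), the singular steps shorter than $r_0$ have total length at most $Nr_0(1+\ell/R)\le Nr_0+\kappa\ell$.

Now consider a singular step from $\bn_i$ of length $r_i=r(\bn_i)\ge r_0$. By (qm$_{r_i}$), there are $e^{-a\gamma r_i}$-quasimodes in $Q(\bn_i,r_i/3)$ and in $Q(\bp,r_i/3)$. These balls are disjoint by \eqref{eq_separation}. Apply Lemma \ref{lem_double} with $L=r_i$, and put $C_1=10d^2$. We obtain $\bk\ne\bze$ with $w(\bk)\ge a\gamma r_i/2$. Condition \eqref{eq_freq}, applied to a shortest path from $\bze$ to $\bk$, gives $w(\bk)\le2B|\bk|$. This excludes $|\bk|\le C_1r_i$ if $\gamma_0$ is large. So the site $\bq_i:=\bp+\bk\ne\bp$ satisfies
\begin{equation}\label{eq_q}
|\bq_i-\bn_i|\le C_1r_i,\qquad r_i\le\frac2{a\gamma}\,w(\bq_i-\bp).
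\end{equation}

Fix $\bq$. The sites $\bn_i$ with $\bq_i=\bq$ and $2^j\le r_i<2^{j+1}$ lie in $Q(\bq,C_12^{j+1})$. By \eqref{eq_separation}, they are at least $2^j$ apart, so their number is bounded in terms of $d$. Summing over $j$ and using \eqref{eq_q}, we get
$$
\sum_{i\colon\bq_i=\bq}r_i\le C(d)\max_{i\colon\bq_i=\bq}r_i\le\frac{2C(d)}{a\gamma}\,w(\bq-\bp).
$$
Join by shortest paths $\bp$ to $\bn_0$, each $\bn_i$ to $\bn_{i+1}$, and each $\bn_i$ under consideration to $\bq_i$. The union $\Gamma$ of these paths is connected, and $|\Gamma|\le(2+C_1)(\ell+|\bp-\bn_0|)$. By \eqref{eq_freq} applied to $\Gamma-\bp$, the singular steps of length at least $r_0$ have total length at most $2C(d)B|\Gamma|/(a\gamma)$. For large $\gamma_0$, this does not exceed $\kappa(\ell+|\bp-\bn_0|)$.
\end{proof}

\begin{lem}\label{lem_qm}
The statement {\rm(qm$_r$)} holds for all $r\ge r_0$.
\end{lem}
\begin{proof}
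Let $r(\bp)\ge r$, so that $|\psi|\le|\psi(\bp)|$ on $Q(\bp,r-1)$. It suffices to find an integer $0\le\varrho\le r/3$ such that
\begin{equation}\label{eq_shell}
|\psi(\bn)|\le e^{-\gamma r/(16N)}|\psi(\bp)|\quad\text{whenever}\quad|\bn-\bp|\in\{\varrho,\varrho+1\}.
\end{equation}
Indeed, for $u=\one_{Q(\bp,\varrho)}\psi$, the vector $(H(x)-E)u=\ep[\Delta,\one_{Q(\bp,\varrho)}]\psi$ involves only these values of $\psi$. Its norm is at most $(2r+1)^{d/2}e^{-2a\gamma r}\|u\|$. This is at most $e^{-a\gamma r}\|u\|$ when $a\gamma_0\ge d$. In proving \eqref{eq_shell}, we may assume that $\psi(\bn)\ne0$.

\emph{The case $r\le R$.} Let $h=\lfloor r/(16N)\rfloor$. Then $(N+1)(2h+2)\le r/4+4N\le r/3$. So $[0,r/3]$ contains $N+1$ disjoint ranges of $2h+2$ consecutive integers. By (dec1), one of them, say $[\varrho-h,\varrho+1+h]$, contains no distance from $\bp$ to a point of $\cB$. If $|\bn-\bp|\in\{\varrho,\varrho+1\}$, then $Q(\bn,h)\cap\cB=\varnothing$. Follow a route from $\bn$ until its length first exceeds $h$. All its steps are regular, and it ends within distance $r/3+D<r$ of $\bp$. Hence \eqref{eq_gain} implies \eqref{eq_shell}.

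\emph{The case $r>R$.} Assume (qm$_{r'}$) for $r_0\le r'<r$, and take $\varrho=\lfloor r/3\rfloor$. Follow a route from $\bn=\bn_0$ until its length $\ell$ first reaches $r/8$, say at $\bn_k$. For $i<k$, we have $0<|\bn_i-\bp|\le r/2$. Thus $\bn_i\prec\bp$ and $r(\bn_i)\le r/2$. So the route does not stop earlier, and all its steps have length at most $r/2$. It follows that $\ell\le r$ and
$$
|\bn_k-\bp|\le r/3+1+r/8+r/2<r.
$$
Lemma \ref{lem_route} applies. Since $Nr_0\le\kappa r$, it gives $\ell_s\le4\kappa r\le r/25$. Therefore $\ell-\ell_s\ge r/16$, and \eqref{eq_gain} implies \eqref{eq_shell}.
\end{proof}

\subsection{Proof of Theorem \ref{th_decay}}
Suppose that a route from $\bn_0$ is infinite. If its singular steps are unbounded, there are infinitely many $k$ for which $r(\bn_k)$ is at least as large as all previous singular steps. For such $k$, Lemma \ref{lem_route} with $\bp=\bn_k$ and \eqref{eq_gain} give
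\begin{equation}\label{eq_growth}
|\psi(\bn_k)|\ge e^{\gamma((1-3\kappa)\ell-Nr_0)}|\psi(\bn_0)|,\qquad\ell\ge\max\{k,|\bn_k-\bn_0|\}.
\end{equation}
If the singular steps are bounded, let $\bp$ be the starting point of a longest one, and apply Lemma \ref{lem_route} to the part of the route after that step. This gives \eqref{eq_growth} for all large $k$, up to a constant factor. If there are no singular steps, \eqref{eq_growth} is immediate. In each case we contradict the polynomial bound on $\psi$.

Hence every route stops, necessarily at the $\prec$-largest site $\bp$. Lemma \ref{lem_route} with this $\bp$ gives \eqref{eq_growth} for the whole route, which implies \eqref{eq_decay}.

Let $N=D=1$. For $|\bn-\bp|\ge r_0/\kappa$, the last claim follows from \eqref{eq_decay}. Otherwise $2|\bn-\bp|\le R$. By (dec2) we have $\bp\in\cB$, so $\bp$ is the only point of $\cB$ in $Q(\bp,R)$. The first $|\bn-\bp|$ steps of a route from $\bn$ are then regular, and $|\psi(\bp)|\ge e^{\gamma|\bn-\bp|}|\psi(\bn)|$. \qed

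\section{Strictly increasing potentials}\label{sec_strict}
\subsection{Resonant sites and observability}
In this subsection $f$ is strictly increasing. Constants may depend on $d,f,\omega,R,K$, but not on $x$, $E$ or $\ep$. We write $\xi:=\ep/\langle E\rangle$.

\begin{lem}\label{lem_resonant}
For every $R$, there is $c_R>0$ such that, for all $x$ and $E$, the set
$$
\cB=\{\bn\colon|V_x(\bn)-E|<c_R\langle E\rangle\}
$$
has at most one point in each ball of radius $R$.
\end{lem}
\begin{proof}
Take a uniform grid in $[0,1)$ of mesh less than $\theta(2R)/3$. Choose $b\in(0,\pi/2)$ so that $g=\arctan f$ increases by more than $2b$ between consecutive grid points. Then any two points of $\{z\in[0,1)\colon|g(z)-\arctan E|<b\}$ are less than $\theta(2R)$ apart. Outside this set, $|f(z)-E|\ge\langle E\rangle\sin b$. Indeed, $|f(z)-E|$ is at least the distance from the point $(1,E)$ to the ray from the origin through $(1,f(z))$. Take $c_R=\sin b$.
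\end{proof}

By the eigenvalue equation, this set satisfies (dec1) and (dec2) with
\begin{equation}\label{eq_gamma}
N=D=1,\qquad e^\gamma=\frac{c_R}{2d\xi}.
\end{equation}
For an integer $K\ge1$, let $G_K$ be the set of $z\in\T$ for which each of the sets $\{z+k\omega_1\}_{k=1}^K$ and $\{z-k\omega_1\}_{k=1}^K$ meets $S_\phi(f)$ in $\T$. Put $\cN_x:=\{\bn\colon z_\bn(x)\notin G_K\}$.

\begin{lem}\label{lem_observe}
For sufficiently small $\ep$, all $x$ and $E$, and all finitely supported $u$,
$$
\|u\|\le C\xi^{-K}\big(\|(H(x)-E)u\|+\|u\|_{\cS_x}\big)+2\|u\|_{\cN_x}.
$$
\end{lem}
\begin{proof}
Let $v=(H(x)-E)u$, and take $\cB$ from Lemma \ref{lem_resonant} with $R=2K+2$. For $\bn\notin\cB$,
\begin{equation}\label{eq_nonres}
|u(\bn)|\le C\xi\max_{|\bn'-\bn|=1}|u(\bn')|+C|v(\bn)|.
\end{equation}
Hence $\|u\|_{\Z^d\setminus\cB}\le C\xi\|u\|+C\|v\|$.

Let $\bp\in\cB\setminus\cN_x$. Denote by $U$ and $Y$ the maxima of $|u|$ and $|v|$ over $Q(\bp,R)$. The only point of $\cB$ in this ball is $\bp$. Iterating \eqref{eq_nonres} $j$ times, we obtain
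\begin{equation}\label{eq_upper}
|u(\bn)|\le C\xi^jU+CY\quad\text{for}\quad|\bn-\bp|=j,\quad1\le j\le K+1.
\end{equation}
At most one site of $Q(\bp,R)$ has its phase within $\theta(2R)/3$ of an integer, and $|V_x|\le C$ at all the others. So $|V_x|\le C$ on one of the two segments $\{\bp\pm j\bi\}_{j=1}^K$. We may assume that the sign is $+$.

Solve the equation at $\bp+j\bi$ for $u(\bp+(j-1)\bi)$. All other neighbors of $\bp+j\bi$ are at distance $j+1$ from $\bp$. By \eqref{eq_upper}, the numbers $b_j=\xi^{-j}|u(\bp+j\bi)|$ satisfy
$$
b_{j-1}\le Cb_j+C\xi^2U+C\xi^{-j}Y,\qquad1\le j\le K.
$$
Since $\bp\notin\cN_x$, there is $1\le k\le K$ with $\bp+k\bi\in\cS_x$. We get
$$
|u(\bp)|\le C\xi^{-K}\big(|u(\bp+k\bi)|+Y\big)+C\xi^2U.
$$
The balls $Q(\bp,R)$, $\bp\in\cB$, are disjoint. Summing squares and adding the estimate outside $\cB$, we arrive at
$$
\|u\|\le C\xi^{-K}(\|v\|+\|u\|_{\cS_x})+\|u\|_{\cN_x}+C\xi\|u\|.
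$$
The last term is absorbed for small $\ep$, because $\xi\le\ep$.
\end{proof}

\subsection{Proof of Theorem \ref{th_main}}
\emph{Decay.} Since $\omega_1$ is irrational and $S_\phi(f)$ contains an interval, $G_K=\T$ for some $K$. By Lemma \ref{lem_observe}, every $E$ is $M$-observable with $M=C\xi^{-K}$.

Choose the parameters in the following order. Take $N=D=1$ and $\kappa=\min\{\delta/8,1/100\}$. Take $r_0$ as in Remark \ref{rem_dec3} with $K'=K+1$, and $R$ as in \eqref{eq_parameters}. Define $\gamma$ by \eqref{eq_gamma}. For small $\ep$, uniformly in $E$, we have
$$
\gamma\ge\gamma_0,\qquad M\le e^{(K+1)\gamma},\qquad e^{-(1-4\kappa)\gamma}\le\ep^{1-\delta}.
$$
By Theorem \ref{th_decay} and Schnol's theorem, $H(x)$ has pure point spectrum for every $x$. Every normalized eigenvector has a \emph{center} $\bp$ with $|\psi(\bn)|\le\ep^{(1-\delta)|\bn-\bp|}$. In particular, $1-|\psi(\bp)|\le C\ep^{2(1-\delta)}<\ep^{1-\delta}$.

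If $S_\phi(f)=[0,1)$, we can take $M=1$ and $K=0$. We can also take $\cB=\{\bn\colon|V_x(\bn)-E|<\phi(\theta(2R))/2\}$ and $e^\gamma=\phi(\theta(2R))/(4d\ep)$. Since $\phi(\theta(2R))\ge e^{-4BR}$ by \eqref{eq_freq}, the threshold $\ep_0$ then depends only on $d,\phi,B,\delta$.

\emph{Labeling.} Orthogonal eigenvectors have different centers. If two of them had the same eigenvalue, their normalized sum would be an eigenvector without a center. So the eigenvalues are simple. If a site $\bn$ were not a center, Parseval's identity would give $1\le\sum_{\bp\ne\bn}\ep^{2(1-\delta)|\bn-\bp|}<1$. Thus each site is the center of exactly one normalized eigenvector that is positive there. Let $\psi(x)$ be the one centered at $\bze$, and $E(x)$ its eigenvalue. Then (loc1) holds, and (loc2) follows from $V_{x+\bn\cdot\omega}=V_x(\cdot+\bn)$.

\emph{Monotonicity.} If $f(x)$ is finite, the equation at $\bze$ gives $|E(x)-f(x)|\le4d\ep$. The bounds in (loc1) give compactness in $\ell^2$, and a limit of eigenvectors centered at $\bze$ is again such an eigenvector. Hence $\psi(x)$ and $E(x)$ are continuous in $\ep\in(0,\ep_0)$. For the same reason, they are continuous at every $x$ whose orbit $x+\Z^d\cdot\omega+\Z$ avoids $0$ and the discontinuities of $f$. This excludes only countably many $x$, so $\psi$ and $E$ are measurable.

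We now use continuation in $\ep$, as in \cite{CSW}. The eigenvalues $E(x+\bn\cdot\omega)$ do not cross as $\ep$ varies, and they tend to $f(x+\bn\cdot\omega)$ as $\ep\to0$. So $E$ is strictly increasing along each orbit. Given $0\le y<y'<1$, choose continuity points $z<z'$ of $E$ in $(y,y')$ that lie on a common orbit. Approximate $z$ by the orbit of $y$, and $z'$ by the orbit of $y'$. This gives $E(y)\le E(z)<E(z')\le E(y')$.

\emph{The rate of growth.} As in \cite[Section 5]{KPS}, (loc2) and a change of variables give
$$
\int h\,d\nu=\int_0^1\sum_\bn h(E(x+\bn\cdot\omega))\,|\psi(x+\bn\cdot\omega;-\bn)|^2\,dx=\int_0^1h(E(x))\,dx.
$$
Let $0<x<y<1$, $E_0=(E(x)+E(y))/2$, and $\eta>(E(y)-E(x))/2$. Then $I=(E_0-\eta,E_0+\eta)$ satisfies $\nu(I)\ge y-x$. By \eqref{eq_dos}, for every $t<y-x$ there are $L$ and $\bn$ such that the set $(\mu_\bn^L)^{-1}(I)$ has measure greater than $t$.

Let $M=C(\langle E_0\rangle/\ep)^K$. If $\eta\le1/(2M)$, Lemma \ref{lem_speed} gives $\phi(t)\le128M^2\eta$. For larger $\eta$, this is trivial. Passing to the limit in $t$ and $\eta$, we get
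$$
E(y)-E(x)\ge\frac{\phi(y-x)}{64M^2},
$$
which proves (loc3). If $S_\phi(f)=[0,1)$, then $\Pi(x)$ is the identity, and \eqref{eq_branch} gives $\phi(t)\le2\eta$ instead. Hence $E(y)-E(x)\ge\phi(y-x)$. This extends to $x=0$ by monotonicity. \qed

\subsection{Proofs of Corollary \ref{cor_iff} and Theorem \ref{th_sharp}(1)}
A strictly increasing $C^1$ function has $f'\ge c>0$ on some interval. So the implication (1)$\Rightarrow$(2) of Corollary \ref{cor_iff} follows from Theorem \ref{th_main} and Lemma \ref{lem_brjuno}.

Conversely, suppose that $f$ is constant on an interval. Choose $x$ in this interval, off the orbit of $0$, and $q\ge1$ with $V_x(q\bi)=V_x(\bze)$. Assume that (loc1) holds with $\delta=1/(q+1)$ for all small $\ep$. The equation at $\bze$ gives $|E(x)-V_x(q\bi)|\le C\ep^{2-\delta}$. Put $b_j=\ep^{-j}|\psi(x;j\bi)|$. The equation at $j\bi$ gives
$$
b_{j-1}\le|V_x(j\bi)-E(x)|\,b_j+C\ep^{2-\delta(j+1)},\qquad1\le j\le q.
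$$
Since $b_q\le\ep^{-\delta q}$, we get $b_0\le C\ep^{2-\delta(q+1)}=C\ep$. This contradicts $b_0\to1$.

For Theorem \ref{th_sharp}(1), note that $S_\phi(f)$ contains an interval for $\phi(t)=c'\min\{t,\exp(-t^{-\sigma})\}$ with small $c'$. For almost every $\omega$ and every $\tau>d$, we have $\theta(r)\ge c_\tau r^{-\tau}$. Choose $\tau<1/\sigma$. Then $w_k=O(2^{k\sigma\tau})$ in Lemma \ref{lem_brjuno}, so Theorem \ref{th_main} applies. \qed

\subsection{Proof of Theorem \ref{th_all}}
Take $N,D,\kappa$ as in the proof of Theorem \ref{th_main}. Given $k$, choose $r_0\ge50$ with $ar_0/4\ge k+1$, and then $R$. By Lemma \ref{lem_resonant}, (dec1) and (dec2) hold for all $E$ with $e^\gamma=c_R/(2d\ep)$.

Put $\eta_L=e^{-a\gamma L}$. Suppose that $E$ is not $(L,\eta_L)$-regular. Then some $\mu^L_\bn$ stays in $[E-2\eta_L,E+2\eta_L]$ on an interval longer than $\sqrt{\eta_L}$. Hence $|E-\mu^L_\bn(j\sqrt{\eta_L})|<3\eta_L$ for some integer $0\le j<\eta_L^{-1/2}$. Let $\cE$ be the union of these open intervals of energies over all $j$, $\bn$ and $L\ge r_0$. For small $\ep$,
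$$
|\cE|\le12\sum_{L\ge r_0}|\Lambda_L|\sqrt{\eta_L}\le e^{-a\gamma r_0/4}\le\ep^k.
$$
Outside $\cE$, Theorem \ref{th_decay} and Schnol's theorem give (2). Letting $k=k(\ep)$ tend to infinity slowly enough, we obtain (1).

For (3), we change the modulus to $\phi(t)=ct$. This does not affect $H^L$ or $\mu_\bn$. Every point with $f'>0$ lies in $S_\phi(f)$ for some $c\in(0,1]$. So we can fix $c$ with $|S_\phi(f)|>0$. By ergodicity, $|G_K|\to1$ as $K\to\infty$.

Let $0\le h\le1$ be continuous with compact support in $\cE_\ep\cap(-T,T)$, and put $g(E)=\int_{-\infty}^Eh$. Set $F_\bn=g\circ\mu_\bn$ on $[0,1)$ and $F_\bn=\int h$ on $[1,\infty)$. By \eqref{eq_branch}, for $0<s<1$,
$$
0\le\tr g\big(H^L(x)+cs\Pi(x)\big)-\tr g(H^L(x))\le\sum_{\bn\in\Lambda_L}\big(F_\bn(z_\bn(x)+s)-F_\bn(z_\bn(x))\big).
$$
The integral over $x$ of each summand is at most $s\int h$. Divide by $s$ and let $s\to0$. Fatou's lemma gives
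\begin{equation}\label{eq_wegner}
c\int_0^1\tr\big(h(H^L(x))\Pi(x)\big)\,dx\le|\Lambda_L|\,|\cE_\ep|.
\end{equation}

Let $u$ be a normalized eigenvector of $H^L(x)$ with eigenvalue in $(-T,T)$, and let $M=C(\langle T\rangle/\ep)^K$. Lemma \ref{lem_observe} and the estimate \eqref{eq_residual} imply
$$
1\le32M^2\|\Pi(x)u\|^2+8\|u\|_{\cN_x}^2.
$$
Multiply by the value of $h$ at the eigenvalue, sum over an eigenbasis, and integrate over $x$. By \eqref{eq_wegner} and \eqref{eq_dos},
$$
\nu(\cE_\ep\cap(-T,T))\le32c^{-1}M^2|\cE_\ep|+8(1-|G_K|).
$$
Also, $\|H^L(x)-(V_x)_{\Lambda_L}\|\le2$. So \eqref{eq_dos} gives $\nu(\R\setminus(-T,T))\le|\{z\in[0,1)\colon|f(z)|>T-3\}|$. Let $\ep\to0$, using (1), and then let $K,T\to\infty$. \qed

\section{Potentials with flat pieces}\label{sec_flat}
\subsection{Clusters}
Let $Z$ be as in Theorem \ref{th_flat}(1), and put $\cZ_x=\{\bn\colon z_\bn(x)\in Z\}$. Then $\Z^d\setminus\cZ_x\subset\cS_x$. Link two sites of $\cZ_x$ if their distance is at most $2$, and call the resulting components \emph{clusters}.

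The diameters of the clusters are bounded by some $D_0$ independent of $x$. Otherwise there would be arbitrarily long chains of distinct linked sites starting at $\bze$, for some phases $x_j$. Along a subsequence, $x_j$ converges and the chains converge site by site. Since $Z$ is closed, it would percolate with step $2$.

The same argument shows that a sufficiently small closed neighborhood of $Z$ does not percolate with step $2$ either. Applied to $\{f'=0\}$, this justifies the comment after Theorem \ref{th_flat}.

Put $K=D_0+1$ and, as before, $\xi=\ep/\langle E\rangle$.

\begin{lem}\label{lem_cluster}
Let $X$ be a cluster and $X^+$ its $2$-neighborhood. For every $u\colon\Z^d\to\mathbb C$,
$$
\max_X|u|\le C\xi^{-K}\Big(\max_{X^+}|(H(x)-E)u|+\max_{X^+\setminus\cZ_x}|u|\Big).
$$
As a consequence, every $E$ is $C\xi^{-K}$-observable, and no finitely supported eigenvector with finite eigenvalue vanishes outside $\cZ_x$.
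\end{lem}
\begin{proof}
As in Lemma \ref{lem_observe}, $|V_x|\le C$ at all sites of $X^+$ except possibly one, $\bn^*$. Let $\bn\in X$ with $n_1\ge n_1^*$. The equation at $\bn+\bi$ bounds $|u(\bn)|$ by $C\xi^{-1}$ times the largest of $|((H(x)-E)u)(\bn+\bi)|$ and the values $|u(\bn')|$ with $|\bn'-\bn|\le2$, $n_1'>n_1$. Each such $\bn'$ lies in $X$ or in $X^+\setminus\cZ_x$. Repeat the argument for those in $X$. The process ends after at most $K$ rounds. For $n_1<n_1^*$, use $-\bi$ instead.

The consequences follow by summing squares over the clusters, since the sets $X^+$ have bounded overlap.
\end{proof}

\subsection{Proof of Theorem \ref{th_flat}(1)}
Partition $\Z^d$ into \emph{blocks}: each cluster together with its nearest neighbors, and the remaining single sites. For a block $X$, let $P=X\setminus\cZ_x$. Every edge leaving $X$ starts in $P$ and ends outside $\cZ_x$. Up to translation, the number of possible \emph{shapes} $(X,P)$ is bounded in terms of $d$ and $D_0$.

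Call a block \emph{resonant} if $E$ is an eigenvalue of $H(x)_X+t\one_P$ for some $|t|\le\sqrt\ep$.

\emph{Counting resonant blocks.} An eigenvector of $H(x)_X+t\one_P$ that vanishes on $P$ is, after extension by zero, an eigenvector of $H(x)$ supported in $\cZ_x$. Lemma \ref{lem_cluster} excludes this. So the finite eigenvalues of $H(x)_X+t\one_P$ are strictly increasing in $t$.

Fix a shape $(X,P)$. To each resonant block $X+\bk$ of this shape, assign $|t|\le\sqrt\ep$ and $\bn\in X$ such that
$$
E=\lambda_{j_\bn(y)}(H(y)_X+t\one_P),\qquad y=x+\bk\cdot\omega.
$$
Suppose that another block $X+\bk'$, with data $y',t'$, is assigned the same $\bn$. We may assume that $s:=z_\bn(y')-z_\bn(y)>0$. By Lemma \ref{lem_interlace},
$$
E\ge\lambda_{j_\bn(y)}\big(H(y)_X+(t'+\phi(s))\one_P\big).
$$
Strict monotonicity gives $t'+\phi(s)\le t$. Hence $\phi(\|(\bk-\bk')\cdot\omega\|)\le2\sqrt\ep$. So, given any radius, for small $\ep$ a ball of that radius meets at most $|X|$ resonant blocks of this shape.

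Put $D=(2K+5)(D_0+3)$, and let $\cB$ be the $D$-neighborhood of the union of the resonant blocks. We have shown that there is $N=N(d,D_0)$ such that, for every $R$, (dec1) holds for all $x$, $E$ and all sufficiently small $\ep$.

Now fix $\kappa=1/100$. Choose $r_0$ and $R$ as in \eqref{eq_parameters} and Remark \ref{rem_dec3}, with $K'=(K+1)D$. Finally, choose $E_1\ge4d$ such that $|f(z)|\le E_1/2$ whenever $\|z\|\ge\theta(2R)/3$.

\emph{The case $|E|\le E_1$.} Let $H(x)\psi=E\psi$. For a non-resonant block, $H(x)_X-E$ is invertible. The Hermitian matrix $\one_P(H(x)_X-E)^{-1}\one_P$ has no eigenvalue $-1/t$ with $|t|\le\sqrt\ep$. So its norm is at most $\ep^{-1/2}$. We also have
$$
\one_X\psi=-\ep(H(x)_X-E)^{-1}\one_P\Delta\one_{\Z^d\setminus X}\psi.
$$
Thus every $\bn\in P$ has a site $\bn'\notin\cZ_x$ within distance $D_0+3$ such that $|\psi(\bn')|\ge c\ep^{-1/2}|\psi(\bn)|$.

Start from any $\bn\notin\cB$. If $\bn\in\cZ_x$, use Lemma \ref{lem_cluster} to move to a site outside $\cZ_x$ within distance $D_0+2$, where $|\psi|\ge c\ep^K|\psi(\bn)|$. Then apply the previous estimate $2K+4$ times. All sites visited are within distance $D$ of $\bn$, so their blocks are non-resonant. For small $\ep$, we reach a site $\bn'$ with
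$$
|\psi(\bn')|\ge c'\ep^{-2}|\psi(\bn)|\ge\ep^{-1}|\psi(\bn)|.
$$
This gives (dec2) with $\gamma=D^{-1}\log(1/\ep)$.

\emph{The case $|E|>E_1$.} Take instead $\cB=\{\bn\colon\|x+\bn\cdot\omega\|<\theta(2R)/3\}$. It satisfies (dec1). Outside it, $|V_x-E|\ge|E|/2$. So (dec2) holds with $e^\gamma=|E|/(4d\ep)\ge1/\ep$.

In both cases, $C\xi^{-K}\le e^{K'\gamma}$ for small $\ep$. Hence (dec3) follows from Lemma \ref{lem_cluster} and Remark \ref{rem_dec3}. Theorem \ref{th_decay} and Schnol's theorem give the claim, with the constants $c=1/(2D)$ and $C=4Nr_0$. \qed

\subsection{Proof of Theorem \ref{th_flat}(2)}
Suppose that $V_x=E_0$ on an infinite connected set containing $\bze$, and that the conclusion of (1) holds. Take $\bn$ in this set with $|\bn|\ge2C$. Let $\{\psi_j\}$ be an orthonormal eigenbasis, with the corresponding sites $\bp_j$. Bessel's inequality gives $\sum_{j\colon\bp_j=\bp}|\psi_j(\bp)|^2\le1$. Therefore
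\begin{equation}\label{eq_correlator}
\sum_j|\psi_j(\bze)\psi_j(\bn)|\le\sum_\bp\ep^{c\max\{|\bp|,|\bn-\bp|\}}\to0\quad\text{as}\quad\ep\to0.
\end{equation}
For non-real $\zeta$, let $v_\ep=(\ep^{-1}(H(x)-E_0)-\zeta)^{-1}e_\bze$. These vectors are bounded, and $(V_x-E_0)v_\ep=O(\ep)$. So every weak limit is supported on $X=\{V_x=E_0\}$ and equals $(\Delta_X-\zeta)^{-1}e_\bze$. By \eqref{eq_correlator}, this vector vanishes at $\bn$ for all non-real $\zeta$. Hence $\langle\Delta_X^ke_\bze,e_\bn\rangle=0$ for all $k$. These numbers count the walks in $X$ from $\bze$ to $\bn$, so we have a contradiction. \qed

\section{Failure of uniform localization}\label{sec_example}
In this section we prove Theorem \ref{th_sharp}(2). Here $\ep>0$ is arbitrary.

\subsection{The construction}
\begin{lem}\label{lem_arith}
For almost every $\omega$ and every integer $A\ge1$, there are arbitrarily long $\bm\in\Z^d$ such that $\tau:=\{\bm\cdot\omega\}$ satisfies $0<\tau<|\bm|^{-d}/\log|\bm|$ and
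$$
\|\bn\cdot\omega\|>20A\tau\quad\text{whenever}\quad|\bn|\le2A|\bm|,\quad\bn\notin\Z\bm.
$$
\end{lem}
\begin{proof}
By the Khintchine--Groshev theorem \cite{Spr}, for almost every $\omega$ the inequality
$$
0<|\bm\cdot\omega-b|<|\bm|^{-d}/\log|\bm|
$$
has infinitely many solutions $(\bm,b)\in\Z^{d+1}$. Dividing by common factors and changing signs, we get infinitely many primitive solutions with $\bm\cdot\omega-b=\tau>0$.

If $\bm$ and $\bn$ are linearly independent, then $(\bm\cdot\omega,\bn\cdot\omega)$ is uniformly distributed in $\T^2$. There are $O(2^{2kd})$ such pairs with $2^k\le|\bm|<2^{k+1}$ and $|\bn|\le2A|\bm|$. For each pair, the set of $\omega$ on which both $\|\bm\cdot\omega\|$ and $\|\bn\cdot\omega\|$ are at most $20A|\bm|^{-d}/\log|\bm|$ has measure $O(2^{-2kd}k^{-2})$. By the Borel--Cantelli lemma, almost every $\omega$ lies in only finitely many of these sets.

It remains to consider $\bm=q\bm_0$ and $\bn=q'\bm_0$, with $\bm_0\in\Z^d$, $q\ge1$, $|q'|\le2Aq$ and $|\bn\cdot\omega-b'|\le20A\tau$ for an integer $b'$. For long $\bm$, we have $|q'b-qb'|\le22A|\bm|\tau<1$. So $(\bn,b')$ is proportional to the primitive vector $(\bm,b)$, and $\bn\in\Z\bm$.
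\end{proof}

For $k=1,2,\ldots$, take $\bm_k$ and $\tau_k$ from Lemma \ref{lem_arith} with $A=k$. Put
$$
Z_k:=\bigcup_{|\bn|\le k|\bm_k|}[\bn\cdot\omega,\,\bn\cdot\omega+2\tau_k]\subset\T,\qquad s_k:=16k\tau_k,\qquad h_k:=e^{-k|\bm_k|},\qquad h_0:=1.
$$
We have $|Z_k|\le C_k/\log|\bm_k|$. By letting $|\bm_k|$ grow fast enough, we can make $s_k$ and $h_k$ decrease to $0$, with
$$
s_1<\frac12,\qquad\sum_{j>k}|Z_j|\le\frac{s_k}4,\qquad 2k|\bm_k|\le s_k^{-1/d}.
$$
Almost every $z$ lies in finitely many $Z_k$. Let $h(z)=h_k$, where $k$ is the largest index with $z\in Z_k$, and $k=0$ if there is none. Define $f(z)=\int_0^zh$ on $[0,1)$. Then $0<f'\le1$ almost everywhere, and $f'\le h_k$ almost everywhere on $Z_k$.

Let us check \eqref{eq_sigma}. The arcs in $Z_k$ that come from one line $\bn+\Z\bm_k$ merge into an arc of length at most $4k\tau_k$. By Lemma \ref{lem_arith}, arcs from different lines are at least $18k\tau_k$ apart. So $Z_k$ covers at most $4k\tau_k+2s/9\le s/2$ of any interval of length $s\ge s_k$.

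Given an interval in $[0,1)$ of length $s$, let $k$ be the least index with $s\ge s_k$. At least a quarter of the interval lies outside $\bigcup_{j\ge k}Z_j$. On that part, $f'\ge h_{k-1}\ge\exp(-s^{-1/d}/2)$. Hence $f$ increases on the interval by at least
$$
\frac s4\exp(-s^{-1/d}/2)\ge c\exp(-s^{-1/d}).
$$

\subsection{The ground state}
Suppose that $H(x)$ has an eigenbasis as in Theorem \ref{th_sharp}(2). Conjugating by $(-1)^{|\bn|}$, we replace $\Delta$ by $-\Delta$. Let $E_*$ be the bottom of the spectrum. Take eigenvalues tending to $E_*$, translate the eigenvectors by $\bp_j$, and pass to a subsequence. We obtain a potential $V$ and a unit vector $\psi$ such that
$$
-\ep\Delta+V\ge E_*,\qquad(-\ep\Delta+V)\psi=E_*\psi,\qquad|\psi(\bn)|\le Ce^{-c_0|\bn|}.
$$
Here $V(\bn)=f(z_\bn)$, where $z_\bn\in[0,1]$ and $z_\bn\equiv x_*+\bn\cdot\omega$ modulo $1$ for some $x_*$. The value $f(1)$ now stands for $f(1-0)$. In particular, $0\le V\le1$.

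The vector $|\psi|$ also minimizes the quadratic form, so we may assume that $\psi\ge0$. The equation then gives $\psi(\bn')\le C_1\psi(\bn)$ for neighboring sites. Hence $\psi(\bn)\ge C_1^{-|\bn|}\psi(\bze)>0$.

Let $u=\psi(\cdot-\bm)$ and $g=u/\psi$. We compute $\langle(-\ep\Delta+V-E_*)u,u\rangle$ in two ways: from the equation for $u$, and from the ground state representation. This gives
$$
\mathcal D(\bm):=\sum_\bn\big(V(\bn+\bm)-V(\bn)\big)\psi(\bn)^2=\ep\sum_{\{\bn,\bn'\}}\psi(\bn)\psi(\bn')\big(g(\bn)-g(\bn')\big)^2,
$$
where the last sum is over the edges of $\Z^d$. As $|\bm|\to\infty$, we have $g(\bze)\to0$ and $g(\bm)\to\infty$. So $g$ changes by at least $1/|\bm|$ along some edge of a shortest path from $\bze$ to $\bm$. Therefore
\begin{equation}\label{eq_lower}
\mathcal D(\bm)\ge e^{-C_2|\bm|}\quad\text{for all long }\bm.
\end{equation}

First apply \eqref{eq_lower} to $-\bm_k$. We have $V(\bn-\bm_k)\le V(\bn)$ unless $z_\bn\le\tau_k$. So
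$$
\sum_{\bn\colon z_\bn\le\tau_k}\psi(\bn)^2\ge e^{-C_2|\bm_k|}.
$$
By the exponential decay of $\psi$, there is a site $\bn_k$ with $z_{\bn_k}\le\tau_k$ and $|\bn_k|\le C_3|\bm_k|$, where $C_3$ does not depend on $k$.

Now let $|\bn|\le(k-C_3)|\bm_k|$. Then $|\bn-\bn_k|\le k|\bm_k|$, so the arc $[z_\bn,z_\bn+\tau_k]$ lies in $Z_k$ modulo $1$. Either $z_{\bn+\bm_k}=z_\bn+\tau_k$, or $z_{\bn+\bm_k}<z_\bn$. In both cases, $V(\bn+\bm_k)-V(\bn)\le h_k$. Hence
$$
\mathcal D(\bm_k)\le h_k+\sum_{|\bn|>(k-C_3)|\bm_k|}\psi(\bn)^2\le e^{-k|\bm_k|}+C'e^{-c_0(k-C_3)|\bm_k|}.
$$
For large $k$, this contradicts \eqref{eq_lower}. \qed

\end{document}
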